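\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qed}{\ \rule{5pt}{10pt}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fast}{\mathbf{f}}
\newcommand{\slow}{\mathbf{s}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{center}
{\textsf{\huge Operator Entanglement in}}\vspace{2mm}\\
{\textsf{\huge Box-Ball Circuits}}\vspace{6mm}\\
{\textsf{\LARGE Sharp Bounds for All Finite Capacities}}
\vspace{10mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
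\noindent
A local operator evolving in an integrable soliton gas is expected to
have polynomial Schmidt rank and logarithmic entanglement.
We prove this for the box-ball system with arbitrary finite box and
carrier capacities, regarded as a brickwork circuit of
$\widehat{\mathfrak{sl}}_2$ combinatorial $R$ matrices.
At time $t$ every local operator has Schmidt rank $O(t^2)$ and
entanglement entropy at most $\log t+O(1)$, however many soliton
species the model has.
Both bounds are attained.
The proof rewrites the dynamics as a sandpile with stacks on a path graph.
\end{abstract}

\section{Introduction}
This paper concerns the complexity of local operators evolving under the
box-ball system.
Let $O$ act on a few neighbouring sites of a chain, and let $O(t)$ be its
Heisenberg evolution.
Once the chain is cut in two, $O(t)$ is a sum of products of an operator
on the left and an operator on the right.
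The least number of terms is the operator Schmidt rank, which is the bond
dimension needed to write $O(t)$ as a matrix product operator.
The entropy of the decomposition is the operator entanglement.
The light cone alone permits a rank exponential in $t$.
Prosen and \v{Z}nidari\v{c} \cite{PZ} conjectured that a polynomial bond
dimension suffices to simulate integrable dynamics, and the
corresponding expectation for the entropy is growth of order at most
$\log t$ \cite{PP,Du,ADM}.

The first proof for an interacting model is due to Alba, Dubail and
Medenjak \cite{ADM}, building on work of Klobas, Medenjak, Prosen and
Vanicat \cite{KMPV}.
They treated the Rule 54 automaton, which has one left-moving and one
right-moving soliton species.
For one-site operators they obtained rank $O(t^2)$, hence entropy at most
$2\log t+O(1)$, and they posed the problem of extending the argument to
other soliton gases.
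Further solvable cases include circuits with ultralocal solitons
\cite{BKP} and hardcore gases \cite{Me}.
The coefficient of $\log t$ is studied in \cite{Al}, and the effect of the
number of species on the long-time limit is discussed in \cite{JG}.
Recent examples with entropy of order $\sqrt t$ \cite{Po,TD} show that
integrability by itself does not imply a logarithmic bound.

The box-ball system of Takahashi and Satsuma \cite{TS} is the basic
discrete soliton gas with many species.
In the version with box capacity $J$ and carrier capacity $K>J$ \cite{TM},
solitons travel with $K-J+1$ different velocities and scatter with
shifts depending on their sizes.
The dynamics is linearized by rigged configurations \cite{KOSTY} and by
several related constructions \cite{KNTW,FNRW,MSSS,MT}, and its
hydrodynamics and current correlations have been studied in detail
\cite{KMP1,KMP2}.
To our knowledge no polynomial bound on its operator Schmidt rank was
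known.
\vspace{4mm}

We solve the problem for the box-ball system, for all finite $J<K$.
Every local operator, diagonal or not, satisfies
\[
\mbox{Schmidt rank of }O(t)\leq Ct^2,\qquad
\mbox{entanglement of }O(t)\leq\log t+C
\]
(Theorem \ref{upper}), and neither the exponent $2$ nor the coefficient
$1$ can be lowered (Theorem \ref{lower}).
One might expect each species to contribute its own power of $t$.
In fact the number of species and the size of the support affect only the
constant $C$.
As a consequence, dynamical correlation functions in arbitrary product
states can be computed exactly with polynomially many arithmetic
operations.
We make no claim about infinite capacities or about balls of several
colours.

The reason for the exponent $2$ is the following.
We encode a configuration by $K$ binary tapes which the $R$ matrix leaves
unchanged.
A point of space-time then corresponds to a position on each tape.
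These positions form the greatest solution of a system of sandpile
inequalities in which tape $j$ is coupled only to tapes $j\pm1$.
Compare the positions belonging to the operator with those belonging to
the cut.
By a maximum principle their difference changes sign at most once as a
function of $j$.
The two halves of the chain therefore interact through one edge of the
path graph $1,2,\ldots,K$, and this edge carries two integers.

Several ingredients have earlier forms.
The encoding extends the carrier with numbered seats of Mucciconi, Sasada,
Sasamoto and Suda \cite{MSSS} from unit boxes to boxes of mixed
capacities.
The tapes play the role of riggings, or of the slot configurations of
\cite{FNRW}, and their invariance is the counterpart of a theorem of
Kirillov, Schilling and Shimozono \cite[Lemma 8.5]{KSS}.
We prove it directly, by a reduction related to 10-elimination \cite{KNTW}
and to the spinon decomposition of \cite{NY}.
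The treatment of the inequalities follows the least action principle for
abelian networks \cite{BL} and the local optimality test of discrete
convex analysis \cite{Mu}.
Bounding a rank by a partition into rectangles is standard in
communication complexity \cite{KN}.
\vspace{4mm}

Section \ref{sec:prelim} fixes the definitions, and Section
\ref{sec:main} states the results.
Section \ref{sec:tapes} introduces the tapes and proves their invariance.
Section \ref{sec:sand} derives the sandpile inequalities and their
stability under local changes.
The upper bounds are proved in Section \ref{sec:upper} and the lower
bounds in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Combinatorial $R$ matrix and box-ball circuits}
Fix integers $1\leq J<K$.
A \emph{letter} is a pair $(k,a)$ with $1\leq k\leq K$ and $0\leq a\leq k$.
It represents a box of capacity $k$ holding $a$ balls, that is, an element
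of the $\widehat{\mathfrak{sl}}_2$ crystal $B_k$.
The combinatorial $R$ matrix is
\begin{equation}\label{R}
(k,a)(l,b)\longmapsto(l,a-\gamma)(k,b+\gamma),\qquad
\gamma=\min(a+b,k)-\min(a+b,l).
\end{equation}
It is an involution, and it is the identity when $k=l$.
It commutes with reversal of the two letters and with the complementation
$(k,a)\mapsto(k,k-a)$ of both.

The \emph{shape} of a word $w$ is its sequence of capacities.
Its \emph{content} $L(w)\in\mathbb{Z}_{\geq0}^K$ records the number
$L_k(w)$ of letters of each capacity $k$.
We write $\bar w$ for the reversed word, and $w\simeq w'$ if the two words
are related by applications of (\ref{R}) to adjacent letters.
Vectors are compared coordinatewise.

\begin{definition}
At time $\tau$, give the site $i\in\mathbb{Z}$ capacity $K$ if $i+\tau$ is
even and capacity $J$ otherwise.
The letters of that capacity form an orthonormal basis of the space at the
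site.
The \emph{box-ball circuit} passes from time $\tau$ to time $\tau+1$ by
applying (\ref{R}) to all pairs $(i,i+1)$ with $i+\tau$ even.\qed
\end{definition}
Thus the carriers, of capacity $K$, move right, and the boxes, of capacity
$J$, move left.

Let $O$ act on the sites $1,\ldots,r$ at time $t$, and let $U$ be the
product of the gates in its backward light cone.
Then $O(t)=U^{-1}OU$ acts on the $N=2t+r$ sites $1-t,\ldots,r+t$.
For a word $w$ on these sites we have
\begin{equation}\label{ucv}
w\simeq U(w)=u\,c\,v,
\end{equation}
where $c$ occupies the sites $1,\ldots,r$.
In the full circuit, a carrier starting in the window ends at a site
$\geq1$, and a box starting there ends at a site $\leq r$.
The omitted gates can be applied after $U$ and do not touch $1,\ldots,r$.
Hence $u$ consists of $t$ letters of capacity $J$, and $v$ of $t$ letters
of capacity $K$.

\subsection{Operator entanglement}
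A cut divides each word on the window as $w=xy$.
Write a nonzero operator as
\[
\sum X(x,x';y,y')\,|x'\rangle\langle x|\otimes|y'\rangle\langle y|,
\]
and regard $X$ as a matrix with rows $(x,x')$ and columns $(y,y')$.
Its rank is the \emph{Schmidt rank}.
Let $\lambda_1\geq\lambda_2\geq\cdots$ be its squared singular values,
normalized to have sum $1$.
The operator entanglement entropies are
\[
S_1=-\sum_i\lambda_i\log\lambda_i,\qquad
S_\alpha=\frac{1}{1-\alpha}\log\sum_i\lambda_i^\alpha
\quad(\alpha>0,\ \alpha\neq1).
\]
They are nonincreasing in $\alpha$.
A cut outside the window gives rank $1$.

We use three standard facts.
\begin{enumerate}
\item[(F1)] (Eckart--Young.) If $X'$ has rank at most $\chi$, then
$\sum_{i>\chi}\lambda_i\leq\|X-X'\|^2/\|X\|^2$ in the Hilbert--Schmidt
norm.
\item[(F2)] (McDiarmid \cite{McD}.) If a function $Z$ of at most $N$
independent variables changes by at most $D$ when one variable is changed,
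then $\mathbb{P}(|Z-\mathbb{E}Z|\geq\rho\sqrt N)\leq2e^{-2\rho^2/D^2}$.
In particular its variance is $O(D^2N)$.
\item[(F3)] (Holevo \cite{Ho}.) If an entry of $X$ is drawn with
probability proportional to its squared modulus, then the mutual
information of its row and its column is at most $S_1$.
\end{enumerate}

\section{Statement of the main results}\label{sec:main}
Below, $C$ and all implied constants depend only on $K$ and $r$, and $C$
may change from line to line.
The constant $C_\alpha$ may also depend on $\alpha$.

\begin{theorem}\label{upper}
Let $O\neq0$ act on the sites $1,\ldots,r$.
For every $t\geq1$ and every cut, the following hold.
\begin{enumerate}
\item[(1)] The Schmidt rank of $O(t)$ is at most $Ct^2$.
\item[(2)] For all $\chi\geq0$ we have
$\sum_{i>\chi}\lambda_i\leq Ce^{-\chi/(Ct)}$.
For all $\alpha>0$ we have $S_\alpha\leq\log t+C_\alpha$.\qed
\end{enumerate}
\end{theorem}

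\begin{theorem}\label{lower}
For every $J<K$, the following hold as $t\to\infty$ through even values,
with a suitable cut at each time.
\begin{enumerate}
\item[(1)] There is a diagonal projection $O$ on $8$ sites such that the
Schmidt rank of $O(t)$ is at least $t^2/C$.
\item[(2)] There is a matrix unit $O=|c'\rangle\langle c|$ on $4K+2$ sites
such that $O(t)$ has $S_1=\log t+O(1)$.\qed
\end{enumerate}
\end{theorem}

\begin{corollary}
An exact matrix product form of $O(t)$, of bond dimension $O(t^2)$, can be
computed with $O(t^8)$ arithmetic operations.
The same bound holds for computing the expectation of $O(t)O'$ in any
product state, where $O'$ acts on any $r$ consecutive sites.
\end{corollary}
{\bf Proof.}
Conjugate by one layer of gates at a time.
A layer multiplies the bond dimensions by at most a constant.
Two sweeps of Gaussian elimination then reduce them to the Schmidt ranks,
which are $O(t^2)$ by Theorem \ref{upper}.
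A sweep costs $O(t^6)$ operations on each of $O(t)$ sites, and there are
$t$ layers.
The final contraction with a product state is cheaper.\qed

\section{Tapes and their invariance}\label{sec:tapes}
A \emph{state} is a vector $s\in\{0,1\}^K$, and $s_j$ is the value of
\emph{seat} $j$.
Put
\[
z_j=|s_j-s_{j+1}|,\quad d_j=2\quad(j<K),\qquad z_K=0,\quad d_K=1.
\]

\begin{definition}\label{def:tapes}
To \emph{read} a letter $(k,a)$ in the state $s$, flip simultaneously the
first $a$ seats of value $0$ and the first $k-a$ seats of value $1$.
If there are too few seats of some value, flip all seats of that value.
Let $f_j=1$ if seat $j$ flips and $f_j=0$ otherwise, and set
\begin{equation}\label{pimu}
\pi_j=\min(j,k)-\sum_{i\leq j}f_i,\qquad
\mu_j=f_j(1-f_{j+1})z_j\ \ (j<K),\qquad\mu_K=f_K,
\end{equation}
where $z$ refers to the state before the flips.
Then append $\bullet^{\mu_j}\circ^{\pi_j}$ to \emph{tape} $j$, for
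$j=1,\ldots,K$.

Reading a word $w$ from left to right, starting with the zero state and
empty tapes, produces a state $s(w)$ and tapes $T_j(w)$.
We denote by $n_j(w)$ the length of $T_j(w)$ and by $p_j(w)$ its number of
symbols $\circ$.\qed
\end{definition}
Note that $0\leq\pi_j\leq j$, so a letter writes at most $K+1$ symbols on
each tape.

We record some identities.
Primes refer to the state after one letter, and $f,\pi,p$ are taken to be
zero at the indices $0$ and $K+1$.
Among the seats of a given value, those that flip precede those that do
not.
So $f_j=0$, $f_{j+1}=1$ forces $z_j=1$, and a check of the cases gives
\begin{equation}\label{flip}
f_j-f_{j+1}=d_j\mu_j+z_j'-z_j\qquad(1\leq j\leq K).
\end{equation}
By (\ref{pimu}) the left side also equals
$\mathbf{1}_{j=k}+\pi_{j-1}+\pi_{j+1}-d_j\pi_j$.
Summing over the letters of $w$, we obtain the \emph{balance equation}
\begin{equation}\label{balance}
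z_j(w)=L_j(w)+p_{j-1}(w)+p_{j+1}(w)-d_j\,n_j(w).
\end{equation}

Next consider the \emph{load} $\ell_j=s_1+\cdots+s_j$.
Among the first $j$ seats, $\min(a,j-\ell_j)$ zeros and $\min(k-a,\ell_j)$
ones flip.
Therefore
\begin{equation}\label{load}
\begin{aligned}
\ell_j'&=a+\min(a+\ell_j,j)-\min(a+\ell_j,k),\\
\pi_j&=\mathrm{dist}\bigl(a+\ell_j,\,[\min(j,k),\max(j,k)]\bigr).
\end{aligned}
\end{equation}
Thus $(j,\ell_j)$ becomes $(j,\ell_j')$ when it crosses $(k,a)$ by
(\ref{R}).
In particular $\ell_k'=a$: the state after a letter, together with its
capacity, determines that letter.

\begin{theorem}\label{invariance}
Equivalent words, read from the same state, lead to the same state and
write the same tapes.\qed
\end{theorem}

\begin{example}\label{ex}
Let $K=2$.
The second word below is obtained from the first by one layer of gates.
\[
\begin{array}{c|cccccc}
\mbox{letter}&(2,0)&(1,1)&(2,0)&(1,0)&(2,2)&(1,0)\\
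\mbox{new state}&00&10&00&00&11&01\\
\mbox{tape 1}&\circ&&\bullet&\circ&&\\
\mbox{tape 2}&{\circ}{\circ}&&\circ&\circ&\bullet&\\ \hline
\mbox{letter}&(1,0)&(2,1)&(1,0)&(2,0)&(1,1)&(2,1)\\
\mbox{new state}&00&10&00&00&10&01\\
\mbox{tape 1}&\circ&&\bullet&\circ&&\\
\mbox{tape 2}&\circ&\circ&&{\circ}{\circ}&&\bullet
\end{array}
\]
Both give $T_1={\circ}{\bullet}{\circ}$ and
$T_2={\circ}{\circ}{\circ}{\circ}{\bullet}$.\qed
\end{example}

For the proof we remove the first seat.
Suppose $K\geq2$ and $s_1=e$.
If $a\neq ek$, the letter $(k,a)$ flips seat $1$, and we define its
\emph{reduction} to be $(k-1,a-1+e)$.
If $a=ek$, we say that the letter \emph{passes}, and its reduction is the
two-letter word $(k-1,e(k-1))(1,e)$.
Letters $(0,0)$ are deleted.
They may also be kept during a calculation, since (\ref{R}) merely
transposes them with their neighbours.

\begin{lemma}\label{reduction}
A letter acts on the seats and tapes $2,\ldots,K$ in the same way as its
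reduction acts on a system of $K-1$ seats in the state $(s_2,\ldots,s_K)$.
\end{lemma}
{\bf Proof.}
If seat $1$ flips, this is immediate from (\ref{pimu}).
A passing letter flips the first $k$ seats of value $1-e$.
The first reduced letter flips the first $k-1$ of these, and the second
flips the next one, if there is one.
The flips are thus the same, so the total numbers of $\circ$ agree by
(\ref{pimu}) and those of $\bullet$ agree by (\ref{flip}).
It remains to compare the order of the symbols.
If the second reduced letter writes $\bullet$ on the tape of seat $j$, it
flips that seat.
Then the first reduced letter made all its $k-1$ flips at earlier seats,
and it wrote no $\circ$ on this tape.\qed\vspace{4mm}

\noindent
{\bf Proof of Theorem \ref{invariance}.}
We use induction on the number of seats.
With one seat all capacities are $1$, and there is nothing to prove.
Let $K\geq2$.
It suffices to compare the two sides of (\ref{R}) with $k>l$, and by
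complementation we may assume $s_1=0$.
We claim that the two sides have equally many passing letters and
equivalent reductions.
\begin{enumerate}
\item[(a)] $a=b=0$.
Both reductions consist of empty letters and have the same content.
\item[(b)] $a=0<b$.
Here $\gamma=0$, and the reductions are
\[
(k-1,0)(1,0)(l-1,b-1),\qquad(l-1,0)(1,0)(k-1,b-1).
\]
After $(1,0)$ is moved to the front, they differ by (\ref{R}).
\item[(c)] $a>0$, $b<l$.
Here $\gamma<a$ and $b+\gamma<k$, so no letter passes.
The reductions are
\[
(k-1,a-1)(l-1,b)\simeq(l-1,a-1-\gamma)(k-1,b+\gamma).
\]
\item[(d)] $a>k-l$, $b=l$.
Here $\gamma=k-l$, and the reductions are
\[
(k-1,a-1)(l-1,l-1)(1,1)\simeq(l-1,a-1-\gamma)(k-1,k-1)(1,1).
\]
\item[(e)] $0<a\leq k-l$, $b=l$.
Here $\gamma=a$, and the reductions are the two ends of
\begin{align*}
(k-1,a-1)(l-1,l-1)(1,1)&\simeq(l-1,0)(k-1,a+l-2)(1,1)\\
&\simeq(l-1,0)(1,0)(k-1,a+l-1).
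\end{align*}
\end{enumerate}
This proves the claim.
Seat $1$ flips equally often on the two sides.
By Lemma \ref{reduction} and induction, the remaining seats and the tapes
$2,\ldots,K$ also agree.

On tape $1$, a passing letter writes $\circ$, and any other letter writes
$\bullet$ or nothing.
The totals of $\pi_1$ and of $\pi_2$ agree, hence so do those of $f_1$ and
of $f_2$.
By (\ref{flip}) the numbers of $\bullet$ on tape $1$ agree.
The order of the symbols can differ only if on one side the first letter
passes and the second does not.
But a passing letter leaves $s_2=s_1$, so the next letter has $\mu_1=0$.
In that case neither side writes $\bullet$ on tape $1$.\qed

\section{Sandpile inequalities}\label{sec:sand}
Equation (\ref{balance}) describes a sandpile on the path with nodes
$1,\ldots,K$.
A letter of capacity $j$ adds a chip at node $j$.
Node $j$ spends $d_j$ chips to advance one step on its tape, and it gives
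one chip to each neighbour if the symbol is $\circ$.

\begin{definition}
Fix a word $w$.
Let $h_j(m)$ be the number of $\circ$ among the first $m$ symbols of
$T_j(w)$, and let $h_0=h_{K+1}=0$.
For $0\leq L\leq L(w)$, an integer vector $n$ with $0\leq n\leq n(w)$ is
\emph{$L$-feasible} if all its \emph{slacks}
\[
L_j+h_{j-1}(n_{j-1})+h_{j+1}(n_{j+1})-d_jn_j\qquad(1\leq j\leq K)
\]
are nonnegative.\qed
\end{definition}
The zero vector is feasible, and so is the coordinatewise maximum of two
feasible vectors.
Hence there is a greatest $L$-feasible vector $n(L)=n(L;w)$.
Put $p_j(L)=h_j(n_j(L))$.

\begin{proposition}\label{greatest}
If $w\simeq uv$, then $n(L(u);w)=n(u)$.
\end{proposition}
{\bf Proof.}
By Theorem \ref{invariance} we may assume $w=uv$.
We use downward induction on the length of $u$, the case $u=w$ being clear
from (\ref{balance}).
Let $(k,a)$ be the letter after $u$, let $s,z$ refer to the state after
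$u$, and let $f,\pi,\mu$ refer to the reading of $(k,a)$.
Put $\nu=n(L(u))-n(u)$.
The vector $n(u)$ is feasible with slacks $z$, so $\nu\geq0$.
The vector $n(L(u))$ is also feasible for the next prefix, so
$\nu\leq\mu+\pi$ by induction.
Its feasibility says that
\begin{equation}\label{nu}
d_j\nu_j\leq z_j+\sum_{i=j\pm1,\ 1\leq i\leq K}\max(\nu_i-\mu_i,0).
\end{equation}

Suppose $V=\max_j\nu_j\geq1$, and let $I=\{j:\nu_j=V,\ \mu_j=0\}$.
A term of the sum in (\ref{nu}) equals $V$ if $i\in I$ and is at most
$V-1$ otherwise.
Hence a node $j<K$ with $\nu_j=V$ has at most $z_j$ of the indices $j\pm1$
outside $I$.
If $\nu_K=V$, then $K-1\in I$.
So $I$ is nonempty, and a maximal interval $[i_0,i_1]$ in $I$ satisfies
\begin{equation}\label{ends}
i_0<i_1,\qquad z_{i_0}=1,\qquad i_1=K\ \mbox{ or }\ z_{i_1}=1.
\end{equation}

For $j$ in this interval we have $\mu_j=0$ and $\pi_j\geq\nu_j>0$.
So fewer than $j$, and fewer than $k$, of the first $j$ seats flip.
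Let $e$ be the value of the first seat that does not flip.
The letter has used all its flips for the value $e$ before that seat, and
after seat $j$ it still has a flip available for the value $1-e$.
Thus seat $j$, and seat $j+1$ if it exists, flips exactly when its value
is $1-e$.
Now $\mu_j=0$ gives the implication
\[
s_j=1-e\quad\Longrightarrow\quad j<K\ \mbox{ and }\ s_{j+1}=1-e
\qquad(i_0\leq j\leq i_1).
\]
Since $z_{i_0}=1$, we must have $s_{i_0}=e$ and $s_{i_0+1}=1-e$.
Repeated use of the implication yields $i_1<K$ and
$s_{i_1}=s_{i_1+1}$.
This contradicts (\ref{ends}), so $\nu=0$.\qed\vspace{4mm}

For instance, in Example \ref{ex} the greatest solution for
$(L_1,L_2)=(2,1)$ is $n=(2,2)$.
It is reached after three letters of the second word.

The state $s(u)$ is determined by the tapes of $w$ and by $L=L(u)$, and we
denote it by $s(L)$.
Indeed $z(L)$ is the vector of slacks of $n(L)$, and
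\begin{equation}\label{parity}
s_K(L)\equiv n_K(L)-p_K(L)\pmod 2.
\end{equation}
Since $\ell_k'=a$ in (\ref{load}), we obtain the following.

\begin{corollary}\label{injective}
A word is determined by its shape and its tapes.\qed
\end{corollary}

The \emph{next symbols} at $n$ are the symbols in the positions $n_j+1$ of
the tapes.
We use a blank when a tape has ended.

\begin{lemma}\label{local}
An $L$-feasible vector $n$ equals $n(L)$ if and only if $n+\mathbf{1}_I$ is
infeasible for every nonempty set $I$ of nodes.
This condition depends only on the slacks and the next symbols at $n$.
It holds if all slacks vanish.
\end{lemma}
{\bf Proof.}
Necessity is clear.
Suppose $n\neq n(L)$.
Let $V=\max_j(n_j(L)-n_j)$, and let $I$ be the set where this maximum is
attained.
Passing from $n(L)$ to $n+\mathbf{1}_I$ lowers each coordinate in $I$ by
$V-1$ and every other coordinate by at most $V-1$.
Each $h_i$ is $1$-Lipschitz, and node $j$ has at most $d_j$ neighbours, so
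the slacks on $I$ do not decrease.
Outside $I$, the slacks of $n+\mathbf{1}_I$ are at least those of $n$.
So $n+\mathbf{1}_I$ is feasible.
The second assertion is clear.
If all slacks of $n$ vanish, then $n+\mathbf{1}_I$ violates the inequality
at the least node of $I$.\qed

\begin{lemma}\label{signs}
Let $0\leq L,M\leq L(w)$.
Every maximal interval of nodes on which $n_j(L)>n_j(M)$ contains a node
with $L_j>M_j$.
\end{lemma}
{\bf Proof.}
Otherwise the vector equal to $n(L)$ on the interval and to $n(M)$
elsewhere is $M$-feasible.
Its slacks on the interval are at least the $L$-slacks of $n(L)$, and its
other slacks are at least the $M$-slacks of $n(M)$.
This contradicts the maximality of $n(M)$.\qed\vspace{4mm}

We finish the section with the estimates needed for off-diagonal
operators.

\begin{lemma}\label{reverse}
$(1)$ If a word is read from two different states, the numbers of $\circ$
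written on any given tape differ by at most $K$.
In particular $|p_j(xy)-p_j(x)-p_j(y)|\leq K$.

$(2)$ For every word $y$ we have $|p_j(\bar y)-p_j(y)|\leq K$.
\end{lemma}
{\bf Proof.}
(1) By (\ref{load}), increasing $\ell_j$ by one changes exactly one of
$\pi_j$ and $\ell_j'$, and changes it by one.
For the two readings of a letter this gives
$|\pi_j-\tilde\pi_j|+|\ell_j'-\tilde\ell_j'|\leq|\ell_j-\tilde\ell_j|$.
Now sum over the letters.

(2) Move the letter $(j,0)$ through $y$, obtaining
$(j,0)\,y\simeq y^*(j,\ell)$.
By (\ref{load}), $p_j(y)$ is a sum over the crossings, and each term
depends only on the two capacities and the total number of balls in the
crossing.
Undoing these crossings in the mirror image gives
$(j,\ell)\,\overline{y^*}\simeq\bar y\,(j,0)$, with the same terms.
After the letter $(j,\ell)$ is read, the load $\ell_j$ equals $\ell$.
So $\overline{y^*}$ then writes exactly $p_j(y)$ symbols $\circ$ on tape
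$j$.
The remaining letter on each side writes between $0$ and $K$ of them, and
Theorem \ref{invariance} gives the assertion.\qed

\begin{proposition}\label{stable}
Let $w\simeq ucv$ and $w'\simeq uc'v$, where $c$ and $c'$ have the same
shape and length at most $r$.
Then, uniformly in $0\leq L\leq L(w)$,
\[
n(L;w)-n(L;w')=O(1),\qquad p(L;w)-p(L;w')=O(1).
\]
\end{proposition}
{\bf Proof.}
For corresponding prefixes of $ucv$ and $uc'v$, the vectors $p$ differ by
$O(1)$, by Lemma \ref{reverse} (1).
So do the vectors $n$, by (\ref{balance}).
A letter writes a bounded number of symbols.
Hence there is an integer $D=O(1)$ such that the lengths of $T_j(w)$ and
$T_j(w')$ differ by at most $D$, and $|h_j(m)-h_j'(m)|\leq D$ for all
$m\geq0$.
Here the counting functions are extended as constants beyond the ends of
the tapes.

Put $\beta_j=Dj(2K+1-j)$.
Then $\beta_j\geq D$ and $d_j\beta_j-\sum_i\beta_i=2D$, where $i$ runs over
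the neighbours of $j$.
Let $n=n(L;w)$ and $\hat n_j=\max(n_j-\beta_j,0)$.
Then $\hat n\leq n(w')$.
If $\hat n_j>0$, we have
\[
d_j\hat n_j\leq L_j+\sum_i\bigl(h_i'(\hat n_i)+\beta_i+D\bigr)-d_j\beta_j
\leq L_j+\sum_ih_i'(\hat n_i),
\]
and the resulting inequality is trivial if $\hat n_j=0$.
So $\hat n$ is $L$-feasible for $w'$, and $n(L;w')\geq n(L;w)-\beta$.
By symmetry the first estimate follows, and it implies the second.\qed

\section{Proof of Theorem \ref{upper}}\label{sec:upper}
We proceed in five steps.
Fix $t$ and a cut $w=xy$, and put $M=L(x)$.
A \emph{rectangle} is the product of a set of left data and a set of right
data.\vspace{4mm}

\noindent
{\bf Step 1: Labels.}
For a fixed $0\leq L\leq L(w)$, put
\[
\delta=n(L)-n(M),\qquad g=p(L)-p(M),\qquad\sigma_j=\mathrm{sgn}\,\delta_j.
\]
Each $g_j$ lies between $0$ and $\delta_j$, and (\ref{balance}) gives
\begin{equation}\label{diff}
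z_j(L)-z_j(M)=L_j-M_j+g_{j-1}+g_{j+1}-d_j\delta_j.
\end{equation}
The vector $L-M$ is supported on $\{J,K\}$.
Apply Lemma \ref{signs} to $(L,M)$ and to $(M,L)$.
It shows that if $\sigma$ takes both signs, then its positive nodes form
one interval and its negative nodes form another.
We can therefore divide the nodes into two intervals $A$ and $B$, in some
order and possibly empty, such that $\sigma\leq0$ on $A$ and $\sigma\geq0$
on $B$.
Fix one such division for each $\sigma$.
The endpoints of the edge joining $A$ to $B$, if there is one, are the
\emph{border nodes}.

The \emph{$L$-label} of $(x,y)$ consists of the states $s(M)$ and $s(L)$,
the vector $\sigma$, the next symbols at $n(L)$, and the values of $g$ at
the border nodes.\vspace{4mm}

\noindent
{\bf Step 2: Exchanging halves.}

\begin{proposition}\label{cross}
The pairs $(x,y)$ with a given $L$-label form a rectangle.
On this rectangle $\delta_j$ depends only on $x$ for $j\in A$, and only on
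$y$ for $j\in B$.
\end{proposition}
{\bf Proof.}
Let $(x,y)$ and $(\tilde x,\tilde y)$ have the same label, with vectors
$\delta,g$ and $\tilde\delta,\tilde g$.
Since $s(x)=s(\tilde x)$, each tape of $x\tilde y$ consists of the tape of
$x$ followed by the symbols that $\tilde y$ writes in $\tilde x\tilde y$.
Define $\hat\delta$ to be $\delta$ on $A$ and $\tilde\delta$ on $B$, and
put $\hat n=n(x)+\hat\delta$.
On the tapes of $x\tilde y$, the signed number of $\circ$ between $n(x)$
and $\hat n$ is $g_j$ for $j\in A$ and $\tilde g_j$ for $j\in B$.

The vectors $g$ and $\tilde g$ agree at the border nodes.
By (\ref{diff}), the $L$-slack of $\hat n$ therefore equals $z_j(L;xy)$ for
$j\in A$ and $z_j(L;\tilde x\tilde y)$ for $j\in B$.
Both are prescribed by the label.
The next symbol at $\hat n_j$ is that of $xy$ if $\sigma_j<0$ and that of
$\tilde x\tilde y$ if $\sigma_j\geq0$.
Thus $\hat n$ is feasible and has the same slacks and next symbols as
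$n(L;xy)$.
Lemma \ref{local} gives $\hat n=n(L;x\tilde y)$.

Finally, $s_K(L)\equiv s_K(M)+\delta_K-g_K$ modulo $2$, by (\ref{parity}).
For $x\tilde y$ the last two terms are those of one of the two given
pairs.
So $(x,\tilde y)$ has the given label, and its vector is
$\hat\delta$.\qed\vspace{4mm}

\noindent
{\bf Step 3: Matrix units.}
Let $O=|c'\rangle\langle c|$.
The matrix $X$ of $O(t)$ is the indicator function of
\[
\cR=\{(x,x';y,y'):\ U(xy)=ucv,\ U(x'y')=uc'v\ \mbox{ for some }u,v\}.
\]
We partition $\cR$ into rectangles.
Let $L^{(i)}$ be the content of the first $t+i$ output sites, for
$0\leq i\leq r$.
To an element of $\cR$ attach the $L^{(i)}$-labels of $(x,y)$ and of
$(x',y')$, and the $L(v)$-labels of the mirror pairs $(\bar y,\bar x)$ and
$(\bar y',\bar x')$.

By Proposition \ref{cross}, the set of \emph{all} quadruples with
prescribed values of these $2r+4$ labels is a rectangle $\Omega$.
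Suppose that $\Omega$ meets $\cR$.
The states $s(L^{(i)})$ determine the letters at the sites $1,\ldots,r$.
So every quadruple in $\Omega$ satisfies $U(xy)=ucv$ and $U(x'y')=u'c'v'$
for some $u,v,u',v'$.
It remains to impose $u=u'$ and $v=v'$.

By Corollary \ref{injective}, $u=u'$ means $T_j(u)=T_j(u')$ for all $j$.
The word $T_j(u)$ is a prefix of $T_j(xy)$.
Write it as $a_jb_j$, where $a_j$ is the part written by $x$ and $b_j$ the
part written by $y$.
On $\Omega$, Proposition \ref{cross} shows that $a_j$ is a function of $x$
and $b_j$ is a function of $y$.
Define $a_j',b_j'$ in the same way.
Now $a_jb_j=a_j'b_j'$ holds exactly when there is a word $o_j$ with
\begin{equation}\label{overhang}
(a_j=a_j'o_j\ \mbox{ and }\ o_jb_j=b_j')\qquad\mbox{or}\qquad
(a_j'=a_jo_j\ \mbox{ and }\ b_j=o_jb_j').
\end{equation}
We call $o_j$, together with the choice of alternative, the
\emph{overhang}.
It is unique if we choose the first alternative when $o_j$ is empty.
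For a fixed overhang, (\ref{overhang}) is one condition on $(x,x')$ and
one condition on $(y,y')$.

On $\cR$ we have $|a_j|=\min(n_j(x),n_j(u))$ and
$|a_j'|=\min(n_j(x'),n_j(u))$.
Thus $|o_j|\leq|n_j(x)-n_j(x')|=O(1)$, by Proposition \ref{stable} with
$L=M$.
The condition $\bar v=\bar v'$ is treated in the same way, using the mirror
labels.
Consequently the labels and overhangs partition $\cR$ into rectangles,
and the overhangs take a bounded number of values.\vspace{4mm}

\noindent
{\bf Step 4: Counting the rectangles.}
For an element of $\cR$, let $g=p(u)-p(x)$ from now on.
Each of its $2r+4$ labels comes with its own vector from Step 1.
Denote any of these by $g^*$, with the sign reversed for the two mirror
labels.
We claim that
\begin{equation}\label{close}
|g_j^*-g_j|\leq C_0
\end{equation}
for a constant $C_0$.
For the $L^{(i)}$-labels this follows from $\pi_j\leq K$ and Proposition
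\ref{stable}.
For the mirror label of $w=xy$, Lemma \ref{reverse} gives
\[
p(\bar v)-p(\bar y)=\bigl(p(w)-p(uc)\bigr)-\bigl(p(w)-p(x)\bigr)+O(1)
=-g+O(1).
\]
The mirror label of $x'y'$ is then covered by Proposition \ref{stable}.

Call a node $j$ \emph{large} if $|g_j|>C_0$.
At a large node every $g_j^*$ has the sign of $g_j$.
So in each label the positive large nodes lie on one side of the division
into $A$ and $B$, and the negative large nodes lie on the other.
A border node is the node of its side nearest to the other side.
If large nodes of both signs exist, a large border node must therefore be
the large node of its sign nearest to those of the opposite sign.
Otherwise it must be the least or the greatest large node.
In both cases at most two large nodes occur as border nodes, in all the
labels together.

The rectangle is determined by the values of $g$ at these nodes and by
data with a bounded number of possibilities.
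These data are the nodes themselves, the differences $g^*-g$, the values
of $g$ at nodes that are not large, the other entries of the labels, and
the overhangs.
We have proved the following.

\begin{lemma}\label{count}
A subset of $\cR$ on which every $g_j$ stays in an interval of length
$D\geq1$ meets at most $CD^2$ of the rectangles.\qed
\end{lemma}
Since $|g_j|\leq KN$, there are $O(t^2)$ rectangles in all, and each has
rank one.
A general $O$ is a linear combination of a bounded number of matrix units.
This proves part (1).\vspace{4mm}

\noindent
{\bf Step 5: Entropies.}
The set $\cR$ is parametrized by the pairs $(u,v)$.
Under the uniform distribution their letters are independent.
Changing one letter changes $g_j=p_j(L^{(0)};w)-p_j(M;w)$ by $O(1)$, by
Proposition \ref{stable}.
For $\rho\geq1$, keep only the rectangles that meet the set where
$|g_j-\mathbb{E}g_j|\leq\rho\sqrt t$ for all $j$.
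By Lemma \ref{count} at most $C\rho^2t$ rectangles are kept.
By (F2) the discarded ones contain a fraction at most $2Ke^{-\rho^2/C}$ of
$\cR$.

Different matrix units have disjoint sets $\cR$.
Hence the matrix of a general $O(t)$ has an approximation of rank at most
$C\rho^2t$, with relative squared error at most $2Ke^{-\rho^2/C}$.
Now (F1) gives the tail bound in part (2).

Let $0<\alpha<1$, and divide the $\lambda_i$ into consecutive blocks of
length $t$.
By concavity and the tail bound,
\[
\sum_i\lambda_i^\alpha\leq
\sum_{m\geq0}t^{1-\alpha}\bigl(Ce^{-m/C}\bigr)^\alpha
\leq C_\alpha t^{1-\alpha}.
\]
So $S_\alpha\leq\log t+C_\alpha$.
The case $\alpha\geq1$ follows by monotonicity, and Theorem \ref{upper} is
proved.\qed

\begin{remark}
The brickwork arrangement played no role in this section.
Theorem \ref{upper} holds, with $N$ in place of $t$, for any product of
$R$ matrices on $N$ sites with two distinct capacities.\qed
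\end{remark}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}
Steps 1 and 2 prove part (1), and Steps 3 to 5 prove part (2).
In both parts $r$ is even, and we cut the window after $2\xi$ letters.
Thus $x$ has $\xi$ letters of each capacity.
We use the blocks
\[
\bk=(K,0),\qquad\bj=(J,0),\qquad\fast=(K,K)(K,0),\qquad\slow=(J,J)(J,0).
\]
Read from the zero state, each block returns to the zero state.
The blocks $\bk$ and $\bj$ write $\circ^{j}$ and $\circ^{\min(j,J)}$
respectively on every tape $j$.
The block $\fast$ writes only ${\bullet}{\bullet}$ on tape $K$, and $\slow$
writes only $\bullet$ on tape $J$.
Also, $\bk$ leads to the zero state from any state.\vspace{4mm}

\noindent
{\bf Step 1: Test words.}
Let $r=8$, and let $O$ be the projection onto the word $c$ on the sites
$1,\ldots,8$ equivalent to $c_0=\bk\,\bj\,\fast\,\slow\,\bk\,\bj$.
The Schmidt rank of $O(t)$ is the rank of the $0$--$1$ matrix, with rows
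$x$ and columns $y$, that records whether $c$ appears in (\ref{ucv}).
We may specify $x$ and $y$ up to equivalence.
With $\eta=t+4-\xi$, take
\[
x\simeq\bj^{\xi}\,\bk^{i}\,\fast\,\bk^{\xi-i-2m-2}\,\fast^{m},\qquad
y\simeq\slow^{m'}\bj^{i'}\slow\,\bj^{\eta-i'-2m'-2}\,\bk^{\eta},
\]
where all exponents are at least $2$.
Then
\begin{align*}
T_K(xy)&=\circ^{J\xi+Ki}\;{\bullet}{\bullet}\;
\circ^{K(\xi-i-2m-2)}\;\bullet^{2m}\;{\circ}\cdots{\circ},\\
T_J(xy)&=\circ^{J(2\xi-2m-2)}\;\bullet^{m'}\;\circ^{Ji'}\;
{\bullet}\;{\circ}\cdots{\circ},
\end{align*}
and the other tapes contain no $\bullet$.
We claim that the matrix entry is $1$ if and only if
\begin{equation}\label{hit}
K(i-1)=J(t+1-\xi-2m'),\qquad i'=t+4-2\xi+2m-2m'.
\end{equation}

Suppose $xy\simeq uc_0v$, with $u,v$ as in (\ref{ucv}).
The word $c_0$ writes the factor ${\circ}{\bullet}{\bullet}{\circ}$ on tape
$K$ and the factor ${\circ}{\bullet}{\circ}$ on tape $J$.
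Each of these occurs only once on its tape.
So the prefix $u^*=u\,\bk\,\bj$ satisfies
\[
p_K(u^*)=J\xi+Ki,\qquad p_J(u^*)=J(2\xi-2m-2+i').
\]
Moreover it has $m'$ symbols $\bullet$ on tape $J$ and none on the other
tapes, and it ends in the zero state.
By (\ref{flip}) it flips each of the first $J$ seats $2m'$ times and never
flips the others.
Hence (\ref{pimu}) gives
\[
p_K(u^*)=J(t+1)+K-2Jm',\qquad p_J(u^*)=J(t+2)-2Jm',
\]
and (\ref{hit}) follows.

Conversely assume (\ref{hit}), and put
$u=\bj^{2\xi-2m-2}\,\slow^{m'}\bj^{i'-2}$.
This word has $t$ letters.
By (\ref{hit}), the tapes $J$ and $K$ of $uc_0$ are prefixes of those of
$xy$.
The same holds for the other tapes, since $uc_0$ has no more blocks $\bj$
or $\bk$ than $xy$ has.
The vector $n(uc_0)$ is $L(uc_0)$-feasible with zero slacks, so it is the
greatest one by Lemma \ref{local}.
By Proposition \ref{greatest} and Corollary \ref{injective}, $U(xy)$ begins
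with $uc$.
This proves the claim.\vspace{4mm}

\noindent
{\bf Step 2: An identity submatrix.}
Fix $\theta$ with $J/(J+K)<\theta<1/2$, and choose $\xi=\theta t+O(1)$ with
$\xi\equiv t+1$ modulo $K$.
Let $2\leq m,m'\leq\varepsilon t$, with $m'$ divisible by $K$, and define
integers $i,i'$ by (\ref{hit}).
Up to errors $O(\varepsilon t+1)$, the exponents $i$, $\xi-i-2m-2$, $i'$
and $\eta-i'-2m'-2$ equal
\[
\frac{J(1-\theta)}{K}\,t,\qquad
\Bigl(\theta-\frac{J(1-\theta)}{K}\Bigr)t,\qquad(1-2\theta)t,\qquad
\theta t.
\]
All of them are at least $2$ if $\varepsilon$ is small and $t$ is large.
Under (\ref{hit}), each of the pairs $(m,i)$ and $(m',i')$ determines the
other.
The corresponding rows and columns therefore form an identity matrix of
size at least $t^2/C$.
This proves part (1).\vspace{4mm}

\noindent
{\bf Step 3: The operator and the cut.}
Now let $r=4K+2$ and $O=|c'\rangle\langle c|$, where
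\[
c\simeq\bj^{2K+1}\,\bk^{2K+1},\qquad
c'\simeq\bj^{2K+1}\,\bk\,(K,1)\,\bk\,(K,2)\,\bk\cdots(K,K)\,\bk.
\]
Draw an element of $\cR$ uniformly, and put $w=xy$, $w'=x'y'$ and
$g=p(u)-p(x)$.

Suppose that the load $\ell_j$ is uniform on $\{0,\ldots,j\}$ and that the
next letter is independent of it and uniform of capacity $k$.
Since (\ref{R}) is a bijection, $\ell_j'$ is again uniform.
By (\ref{load}) the mean of $\pi_j$ is
\[
\kappa_{jk}=\frac{2}{(j+1)(k+1)}\binom{\min(j,k)+2}{3}.
\]
Every reordering of a uniformly random word by $R$ matrices is uniform.
Starting from the zero state, and fixing the word $c$, each cause an error
$O(1)$, by Lemma \ref{reverse} (1) and Proposition \ref{stable}.
Hence
\begin{equation}\label{mean}
\mathbb{E}\,p_j(L;w)=\kappa_{jJ}L_J+\kappa_{jK}L_K+O(1).
\end{equation}

The ratio $\rho_j=\kappa_{jK}/\kappa_{jJ}$ is constant for $j\leq J$.
For $J\leq j\leq K$ it equals
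\[
\rho_j=\frac{j(j+1)(j+2)}{J(J+2)(K+1)},
\]
which is strictly increasing.
Choose $j_*$ with $J\leq j_*<K$, choose $\theta\in(0,1)$ with
$\rho_{j_*}<(1-\theta)/\theta<\rho_{j_*+1}$, and let
$\xi=\lfloor\theta t\rfloor$.
Then $\mathbb{E}g_j$ is positive for $j\leq j_*$ and negative for $j>j_*$,
and its modulus is of order $t$.

Let $Y$ be the vector of $3K$ integers $(p(x),g,p(w))$.
For a small fixed $\varepsilon>0$, let $\mathcal{G}$ be the event that
every coordinate of $Y$ is within $\varepsilon t$ of its mean.
By Proposition \ref{stable} and (F2), each coordinate has variance $O(t)$,
and $\mathcal{G}$ fails with exponentially small probability.
The positions $n_j(x)$ and $n_j(u)$ divide $T_j(w)$ into three segments.
By (\ref{mean}) we can choose $\varepsilon$ so that, on $\mathcal{G}$, each
of these $3K$ segments contains at least $\varepsilon t$ symbols $\circ$,
and
\begin{equation}\label{margin}
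g_j\geq\varepsilon t\quad(j\leq j_*),\qquad
g_j\leq-\varepsilon t\quad(j>j_*).
\end{equation}

\noindent
{\bf Step 4: Entropy at the border.}
Put $G=(g_{j_*},g_{j_*+1})$, and write $H$ for Shannon entropy.
We show that
\begin{equation}\label{HG}
H(G)\geq\log t-C.
\end{equation}
Let $q_j=1-(j+1)^{-d_j}$.
Thus $q_j=j(j+2)/(j+1)^2$ for $j<K$, and $q_K=K/(K+1)$.
Solving (\ref{balance}) for $L_j(w)$ gives
\begin{equation}\label{weights}
\prod_j(j+1)^{-L_j(w)}
=\prod_j(j+1)^{-z_j(w)}\,q_j^{p_j(w)}(1-q_j)^{n_j(w)-p_j(w)}.
\end{equation}
This is a finite form of the independence of soliton components found in
\cite{FG}.
The probability of any particular $w$ is at most $C$ times the left side.

Fix a value of $Y$ allowed by $\mathcal{G}$, and fix the three vectors
$z(x),z(u),z(w)$, for which there are boundedly many choices.
By (\ref{balance}), the length $l$ and the number $m$ of $\circ$ are then
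fixed for each of the $3K$ segments.
By Corollary \ref{injective} the number of possible words is at most the
product of the corresponding coefficients $\binom lm$.
Moreover $\binom lm q_j^m(1-q_j)^{l-m}\leq Cl^{-1/2}$, and
$l\geq\varepsilon t$.
By (\ref{weights}), the chosen value of $Y$ has probability at most
$Ct^{-3K/2}$.
It follows that
\[
H(Y)\geq\frac{3K}{2}\log t-C.
\]
An integer random variable with variance $O(t)$ has entropy at most
$\frac12\log t+C$.
Subtracting this bound for each of the $3K-2$ coordinates of $Y$ outside
$G$ gives (\ref{HG}).\vspace{4mm}

\noindent
{\bf Step 5: Both halves determine the border values.}
Consider the two words displayed at the start of Step 3.
After their common prefix $\bj^{2K+1}\bk$, the state is zero.
The rest of the first word writes $\circ^{2Kj}$ on tape $j$.
The rest of the second word writes fewer than $2Kj$ symbols $\circ$ there,
and its factor $(K,j)\,\bk$ writes a $\bullet$.
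So the first difference between $T_j(w)$ and $T_j(w')$ occurs at position
$n_j(u)+O(1)$.

On $\mathcal{G}$, for $j>j_*$ and large $t$, this position lies inside both
$T_j(x)$ and $T_j(x')$, by (\ref{margin}) and Proposition \ref{stable}.
Thus $(x,x')$ determines $\delta_j=n_j(u)-n_j(x)$ and $g_j$ up to $O(1)$,
for every $j>j_*$.
Equation (\ref{diff}) at the node $j_*+1$ then determines $g_{j_*}$ up to
$O(1)$.
Outside $\mathcal{G}$, an event of exponentially small probability, $G$
takes $O(t^2)$ values.
Therefore $H(G\mid x,x')\leq C$.

The reversals of the two displayed words both begin with $\bk$, and the
same reasoning locates the first difference between $T_j(\bar w)$ and
$T_j(\bar w')$ at $n_j(\bar v)+O(1)$.
By (\ref{close}) we have $p(\bar v)-p(\bar y)=-g+O(1)$.
So on $\mathcal{G}$ this difference lies inside $T_j(\bar y)$ and
$T_j(\bar y')$ for every $j\leq j_*$.
Using the mirror form of (\ref{diff}) at the node $j_*$, we get
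$H(G\mid y,y')\leq C$.

By (F3) and (\ref{HG}),
\[
S_1\geq I(x,x'\,;\,y,y')
\geq H(G)-H(G\mid x,x')-H(G\mid y,y')\geq\log t-C.
\]
Together with Theorem \ref{upper} (2), this proves part (2) and completes
the proof of Theorem \ref{lower}.\qed

\begin{remark}
Since $\rho_J<1<\rho_K$, the choice $\theta=1/2$ is allowed in Step 3
unless some $\rho_j$ equals $1$.
This is the fixed cut next to the support of $O$.
For example, it is allowed for $(J,K)=(1,2)$.\qed
\end{remark}

\begin{thebibliography}{99}
\bibitem{Al} V. Alba, Diffusion and operator entanglement spreading,
arXiv:2006.02788.
\bibitem{ADM} V. Alba, J. Dubail and M. Medenjak, Operator entanglement in
interacting integrable quantum systems: the case of the Rule 54 chain,
Phys. Rev. Lett. {\bf 122} (2019) 250603.
\bibitem{BKP} B. Bertini, P. Kos and T. Prosen, Operator entanglement in
local quantum circuits II: solitons in chains of qubits, arXiv:1909.07410.
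\bibitem{BL} B. Bond and L. Levine, Abelian networks I. Foundations and
examples, SIAM J. Discrete Math. {\bf 30} (2016) 856--874.
\bibitem{Du} J. Dubail, Entanglement scaling of operators: a conformal
field theory approach, with a glimpse of simulability of long-time
dynamics in $1+1$d, J. Phys. A {\bf 50} (2017) 234001.
\bibitem{FG} P. A. Ferrari and D. Gabrielli, BBS invariant measures with
independent soliton components, Electron. J. Probab. {\bf 25} (2020).
\bibitem{FNRW} P. A. Ferrari, C. Nguyen, L. T. Rolla and M. Wang, Soliton
decomposition of the box-ball system, arXiv:1806.02798.
\bibitem{Ho} A. S. Holevo, Bounds for the quantity of information
transmitted by a quantum communication channel, Problems Inform.
Transmission {\bf 9} (1973) 177--183.
\bibitem{JG} J. A. Jacoby and S. Gopalakrishnan, Long-time limits of local
operator entanglement in interacting integrable models, arXiv:2503.09578.
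\bibitem{KNTW} S. Kakei, J. J. C. Nimmo, S. Tsujimoto and R. Willox,
Linearization of the box-ball system: an elementary approach,
arXiv:1709.10195.
\bibitem{KSS} A. N. Kirillov, A. Schilling and M. Shimozono, A bijection
between Littlewood--Richardson tableaux and rigged configurations, Selecta
Math. {\bf 8} (2002) 67--135.
\bibitem{KMPV} K. Klobas, M. Medenjak, T. Prosen and M. Vanicat,
Time-dependent matrix product ansatz for interacting reversible dynamics,
Comm. Math. Phys. {\bf 371} (2019) 651--688.
\bibitem{KMP1} A. Kuniba, G. Misguich and V. Pasquier, Generalized
hydrodynamics in box-ball system, arXiv:2004.01569.
\bibitem{KMP2} A. Kuniba, G. Misguich and V. Pasquier, Current
correlations, Drude weights and large deviations in a box-ball system,
arXiv:2201.13126.
\bibitem{KOSTY} A. Kuniba, M. Okado, R. Sakamoto, T. Takagi and Y. Yamada,
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection, Nuclear
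Phys. B {\bf 740} (2006) 299--327.
\bibitem{KN} E. Kushilevitz and N. Nisan, {\it Communication Complexity},
Cambridge University Press, 1997.
\bibitem{MT} A. Maeno and S. Tsujimoto, Linearization of the box-ball
system with box capacity $L$, arXiv:2207.08066.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in
{\it Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.
\bibitem{Me} M. Medenjak, Operator spreading in quantum hardcore gases,
SciPost Phys. {\bf 12} (2022) 135.
\bibitem{MSSS} M. Mucciconi, M. Sasada, T. Sasamoto and H. Suda,
Relationships between two linearizations of the box-ball system:
Kerov--Kirillov--Reshetikhin bijection and slot configuration,
arXiv:2301.00132.
\bibitem{Mu} K. Murota, {\it Discrete Convex Analysis}, SIAM, 2003.
\bibitem{NY} A. Nakayashiki and Y. Yamada, Crystallizing the spinon basis,
Comm. Math. Phys. {\bf 178} (1996) 179--200.
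\bibitem{Po} B. Pozsgay, Square-root growth of operator entanglement in an
integrable brickwork circuit, arXiv:2609.39401.
\bibitem{PP} T. Prosen and I. Pi\v{z}orn, Operator space entanglement
entropy in a transverse Ising chain, Phys. Rev. A {\bf 76} (2007) 032316.
\bibitem{PZ} T. Prosen and M. \v{Z}nidari\v{c}, Is the efficiency of
classical simulations of quantum dynamics related to integrability?, Phys.
Rev. E {\bf 75} (2007) 015202.
\bibitem{TM} D. Takahashi and J. Matsukidaira, Box and ball system with a
carrier and ultradiscrete modified KdV equation, J. Phys. A {\bf 30}
(1997) L733--L739.
\bibitem{TS} D. Takahashi and J. Satsuma, A soliton cellular automaton,
J. Phys. Soc. Japan {\bf 59} (1990) 3514--3519.
\bibitem{TD} F. Tonetto and J. Dubail, Free fermion models with an operator
entanglement growing as $O(\sqrt t)$, arXiv:2610.05995.
\end{thebibliography}

\end{document}
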